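\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\kk{\Bbbk}
\newcommand\C{\mathbb{C}}
\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\OO{\mathbb{O}}
\newcommand\KK{\mathbb{K}}
\newcommand\cO{\mathcal{O}}
\newcommand\cW{\mathcal{W}}
\newcommand\Qcat{\mathcal{Q}}
\newcommand\bF{\mathbf{F}}
\newcommand\HC{\mathrm{HC}}
\newcommand\GL{\mathrm{GL}}
\newcommand\ext{{\textstyle\bigwedge}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\RInd}{RInd}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}

\newtheorem{theo}{Theorem}[section]
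\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\numberwithin{equation}{section}
\setenumerate[1]{label=(\alph*)}

\begin{document}

\title[The derived incarnation superfunctor]{The derived incarnation superfunctor at roots of unity and in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Savage's incarnation superfunctor to all Ext groups between mixed tensor modules of the quantum isomeric (queer) supergroup. For every field of characteristic other than two, every quantum parameter, every rank, every number of strands and every cohomological degree, we determine exactly when the resulting map is injective and when it is surjective. Up to and including the first rank in which fullness fails, we compute the Ext groups and show that their dimensions depend on neither the field nor the parameter.
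\end{abstract}

\maketitle

\section{Introduction}

Tensor products of the natural module of $\GL_n$ and its dual are very well behaved. Over any field, and for any value of the quantum parameter, the morphisms between them are spanned by string diagrams, and there are no higher extensions between them. For supergroups both statements fail. Even over $\C$ the trivial module has a large cohomology ring \cite{BKN10}, and in positive characteristic there can be morphisms that do not come from diagrams. The aim of this paper is to determine what remains true for the quantum isomeric supergroup.

We first recall what is known for $\GL(m|n)$ in characteristic $p>2$. Coulembier, Etingof, Kleshchev and Ostrik \cite{CEKO22} found the exact range in which the symmetric group algebra acts faithfully on tensor space. They deduced that, when $mn\neq0$, it can give all endomorphisms of all tensor powers only if $m+n<p$. They asked whether this condition is sufficient, and they proposed that the dimension of the endomorphism algebra might be independent of $p$ even when the condition fails.

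In the isomeric case, the diagrams form the \emph{quantum isomeric supercategory} $\Qcat(z)$ of Savage \cite{Sav22}. For $z=q-q^{-1}$ it has an \emph{incarnation superfunctor} $\bF_n$, which sends a word $X$ in $\uparrow,\downarrow$ to the corresponding tensor product $V^X$ of the natural $U_q(\mathfrak q_n)$-module and its dual. Building on \cite{Ols92,BGJKW16}, Savage proves in \cite[Th.~4.4]{Sav22} that, over $\C(q)$, this superfunctor is full, and is bijective on morphism spaces with $r\le n$ strands. Another form of this first fundamental theorem, also for generic $q$, is due to Chang and Wang \cite{CW22}. For $\mathfrak q_n$ over $\C$, the cohomology ring was computed in \cite{BKN10}, and self-extensions of simple modules were studied in \cite{GS20}.

Here we allow any field $\kk$ of characteristic other than two and any $q\in\kk^\times$, and we treat all cohomological degrees. Let $G_n$ be the quantum isomeric supergroup; for $q=1$ it is $Q(n)$. We show in Proposition~\ref{ring} that its cohomology ring is always a polynomial ring $\kk[c_1,\dots,c_n]$ with $\deg c_j=j$. Put $\Lambda=\kk[c_1,c_2,\dots]$. Multiplying diagrams by cohomology classes gives the \emph{derived incarnation superfunctor}
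\[
\Phi_n^i\colon\Hom_{\Qcat(z)}(X,Y)\otimes\Lambda^i\to\Ext^i_{G_n}(V^X,V^Y),\qquad\Phi^0_n=\bF_n .
\]
Its behaviour is governed by two numbers. The first is the least $p\ge2$ such that $1+q^4+\dots+q^{4(p-1)}=0$, with $p=\infty$ if there is none. The second, for diagrams with $r$ strands, is
\begin{equation}\label{ell}
\ell=\ell(r):=\max\{m:r_m\le r\},\qquad\text{where}\quad r_m:=\sum_{j=1}^m\min(j,p).
\end{equation}
Our main result, Theorem~\ref{main}, says that
\begin{align*}
\Phi_n^i\text{ is injective}&\iff i\le n-\ell,\\
\Phi_n^i\text{ is surjective}&\iff i\le n-\ell,\ \text{ or }\ n<p,\ \text{ or }\ \ell\le p,\ \text{ or }\ (n=p\text{ and }i>0).
\end{align*}
Thus $\Phi_n$ is full precisely when $n<p$. In that case the theorem also gives
\[
\Ext^i_{G_n}(V^X,V^Y)\cong\bigoplus_{\pi\vdash i,\ \pi_1\le n}\Hom_{G_{n-\pi_1}}(V^X,V^Y).
\]
For $n=p$ fullness fails, but we prove that all Ext groups still have their characteristic zero dimensions. This is the isomeric form of the independence proposed in \cite{CEKO22}, in every degree, for the first rank where it does not follow from fullness.

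Savage's theorem is contained in the case $i=0$, $p=\infty$. Our main concern is the case $i>0$, $p<\infty$, which cannot be predicted from degree zero. For example, take $q=1$, characteristic $3$, and nine strands. For $Q(4)$, the map $\Phi^i_4$ is bijective when $i=0$, but is neither injective nor surjective for any $i>0$. For $Q(3)$, the map $\Phi_3^i$ is surjective for every $i>0$, but not for $i=0$.

The proof filters tensor space by complexes induced from parabolic subgroups. The key step is a vanishing theorem for these complexes (Theorem~\ref{vanish}). It rests on comparing the dimension of a partial flag variety with the size of a highest weight, and this comparison produces the threshold $p$. One complication is that the parabolic subalgebras of $U_q(\mathfrak q_n)$ are only one-sided coideals. Several ingredients have classical models. Lemma~\ref{key} quantizes the filtration of sheaves on flag supervarieties used in \cite{Pen90,Bru06}. Lemma~\ref{strict} quantizes the condition on highest weights in \cite{BK03}. Proposition~\ref{trunc} is close in spirit to the stability results of \cite{RV23}, and \eqref{factor} to the factorization in \cite{Sam24}. The idea of deducing failure of surjectivity from an early failure of injectivity is taken from \cite{CEKO22}.

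\subsection*{Further directions and open problems}
When $n>p$, $\ell>p$ and $i>n-\ell$, we show that there are classes which do not come from diagrams, and that they are asymptotically few (Proposition~\ref{growth}). We do not compute the Ext groups in this range. In particular, we leave open whether their dimensions depend on $(\kk,q)$, and whether the inclusion of Lemma~\ref{kernel} is always an equality.

\section{The quantum isomeric supergroup}

We keep $\kk$, $q$, $z$ and $p$ as in the introduction. Modules are supermodules, and $\Hom$ and $\Ext$ include both parities. We ignore parity shifts except in the proof of Proposition~\ref{ring}. We write $D^{\le a}$ and $D^{\ge a}$ for complexes with cohomology in the indicated degrees.

Let $v$ be an indeterminate, and let $U_v(\mathfrak q_n)$ be Olshanski's Hopf superalgebra over $\mathbb Q(v)$, with generators $u_{ij}$ as in \cite[Def.~3.1]{Sav22}. Set $u_{ij}=0$ for $i>j$. For $1\le a,b\le n$, the elements
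\[
L^+_{ab}=u_{ab},\qquad L^-_{ab}=u_{-a,-b},\qquad\xi_{ab}=(v-v^{-1})^{-1}u_{-a,b}
\]
have weight $\epsilon_b-\epsilon_a$. The $L^\pm_{ab}$ generate the Hopf subalgebra $U_v(\mathfrak{gl}_n)$. Let $U^0$ be its Lusztig form over $\Z[\frac12,v^{\pm1}]$, and let $\rho$ be its natural representation on the module $E$ with basis $e_1,\dots,e_n$. The formula for the comultiplication and \cite[Props.~3.3 and~5.4]{Sav22} give
\begin{gather}
\Delta(\xi_{ab})=\sum_c\big(L^-_{ac}\otimes\xi_{cb}+\xi_{ac}\otimes L^+_{cb}\big),\label{cop}\\
u\,\xi_{ab}=\sum_{c,d}\rho(Su_{(1)})_{ac}\;\xi_{cd}\,u_{(2)}\;\rho(u_{(3)})_{db},\qquad u\in U^0,\label{equiv}\\
v^{\delta_{bd}}\xi_{ab}\xi_{cd}+v^{-\delta_{ac}}\xi_{cd}\xi_{ab}+(v-v^{-1})(\delta_{b<d}-\delta_{a<c})\xi_{ad}\xi_{cb}
=\frac{L^+_{ad}L^+_{cb}-L^-_{ad}L^-_{cb}}{v-v^{-1}}.\label{quad}
\end{gather}
Relation \eqref{equiv} says that, on any module $M$, the map $E^*\otimes M\otimes E\to M$, $e_a^*\otimes x\otimes e_b\mapsto\xi_{ab}x$, is $U^0$-linear.

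Up to a unit, an off-diagonal $L^\pm_{ab}$ is $v-v^{-1}$ times a root vector. So the right side of \eqref{quad} lies in $U^0$. When $(a,b)=(c,d)$, both sides are divisible by $v+v^{-1}$, and we use the relation in its divided form. In particular, $\xi_{aa}^2$ acts on vectors of weight $\mu$ by
\begin{equation}\label{square}
[\mu_a]:=(v^{2\mu_a}-v^{-2\mu_a})/(v^2-v^{-2}).
\end{equation}
This vanishes at $v=q$ exactly when $p\mid\mu_a$, which for $p=\infty$ means $\mu_a=0$.

Modulo terms with fewer $\xi$'s, \eqref{quad} lets us sort any product of $\xi$'s by columns, with the columns in any prescribed order, keeping the number of factors from each column. The same holds for rows. Within a row or a column, the $\xi$'s square to zero and anticommute up to powers of $v$. Hence the sorted square-free monomials span the algebra generated by $U^0$ and the $\xi_{ab}$, as a left or right $U^0$-module. They form a basis, because they are independent in the classical limit $U(\mathfrak q_n)$; see \cite{Ols92,GJKK10}, and \cite{DW13} for integral forms. It follows that \eqref{equiv} and \eqref{quad} are defining relations over $U^0$.

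\begin{defin}
Let $U$ be the specialization of this algebra at $v=q\in\kk$. A \emph{$G_n$-module} is a $U$-module whose restriction to $U^0$ is a rational $\GL_q(n)$-module.
\end{defin}

The formulas of \cite[Th.~4.3]{Sav22} have Laurent polynomial coefficients. So they define a $G_n$-module $V=V_n$ and a monoidal superfunctor $\bF_n$ from $\Qcat(z)$ to $G_n$-modules. Over $\C(q)$ we recover Savage's superfunctor. By \cite[Th.~4.5, Cor.~4.8]{Sav22}, $\End_{\Qcat(z)}(\uparrow^r)$ is the Hecke--Clifford superalgebra $\HC_r$, of dimension $2^rr!$.

Divide $\{1,\dots,n\}$ into consecutive blocks, and write $a\preceq b$ if the block of $a$ is not after that of $b$. Let $P_0\subseteq\GL_q(n)$ be the parabolic subgroup with roots $\epsilon_b-\epsilon_a$, $a\preceq b$, and let $U(P_0)\subseteq U^0$ be its hyperalgebra. Let $U(P)$ be generated by $U(P_0)$ and the $\xi_{ab}$ with $a\preceq b$. A \emph{$P$-module} is a $U(P)$-module that is rational over $P_0$. We need the following cases:
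\begin{itemize}
\item $B_m$, with block sizes $(1^m,n-m)$, for $0\le m\le n$. Thus $B_0=G_n$. We write $B(n)$ for the Borel subgroup $B_n$.
\item $C$, with block sizes $(n-1,1)$.
\item $B_1^\circ$ and $C^\circ$, obtained from $B_1$ and $C$ by omitting the generator $\xi_{11}$ or $\xi_{nn}$, respectively.
\end{itemize}
In each case, straightening by \eqref{equiv} and \eqref{quad} stays within the given generators, so $U(P)$ has a monomial basis over $U(P_0)$. For $P=B_m$ or $C$, \eqref{cop} gives $\Delta U(P)\subseteq U\otimes U(P)$. So a $P$-module can be tensored \emph{on the left} by a finite-dimensional $G_n$-module $F$.

Restriction has a right adjoint $\Ind$, with derived functor $\RInd$. Adjunction gives transitivity, Frobenius reciprocity, and the tensor identity $\RInd(F\otimes M)\cong F\otimes\RInd M$.

Suppose that $\{1,\dots,m\}$ is a union of blocks of $P$. The \emph{$m$-level} of a weight $\mu$ is $\mu_{m+1}+\dots+\mu_n$. The generators with both indices $\le m$ and those with both indices $>m$ give an \emph{inner} copy of $G_m$ and an \emph{outer} copy of $G_{n-m}$. These supercommute, by \eqref{equiv} and \eqref{quad}. The inner copy is a Hopf subalgebra, but the outer one need not be. The algebra $U(P)$ lies in levels $\ge0$, and its level zero part is $U(P_1)\otimes U(P_2)$, with $P_1$ inner and $P_2$ outer. Hence an external product $W\boxtimes M$ inflates to a $P$-module. For $P=B_{m+k}$, \eqref{cop} gives an exact sequence
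\begin{equation}\label{ses}
0\to W\boxtimes(V_{n-m}\otimes M)\to V_n\otimes(W\boxtimes M)\to(V_m\otimes W)\boxtimes M\to0 .
\end{equation}
Indeed, the terms of the coproduct whose second factor has positive level act by zero.

\begin{lem}\label{level}
Let $M$ be a $P$-module in levels $\ge e$, with level $e$ part $M_e$. Let $M'$ be a $P$-module concentrated in level $e$. Then $\Ext^*_P(M,M')\cong\Ext^*_{P_1\times P_2}(M_e,M')$.
\end{lem}

\begin{proof}
The part of any $P$-module in levels $>e$ is a submodule. So the minimal injective resolution of $M'$ lies in levels $\le e$. For each of its terms $I$, we have $\Hom_P(M,I)=\Hom_{P_1\times P_2}(M_e,I_e)$. Applying this to inflated modules shows that $I_e$ is injective.
\end{proof}

A finite-dimensional module is \emph{nonnegative of degree $r$} if all its weights lie in $\N^n$ and have sum $r$. The \emph{highest weight} of a finite-dimensional $G_n$-module is its lexicographically largest weight. Let $\sigma_m$ be the partition of $r_m$ with parts $\min(j,p)$, $1\le j\le m$.

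\begin{lem}\label{strict}
Suppose the highest weight $\lambda$ of a nonnegative $G_n$-module $F$ of degree $r$ has $m$ nonzero parts. Then $r\ge r_m$, with equality only if $\lambda=\sigma_m$.
\end{lem}

\begin{proof}
It suffices to show that $\lambda_a=\lambda_{a+1}=s$ implies $p\mid s$. By maximality and Weyl symmetry, no other weight agrees with $\lambda$ outside positions $a,a+1$. So $F_\lambda$ is a module for the copy of $G_2$ on these indices. Over $\GL_q(2)$ it is a sum of copies of $\det^s$, and so \eqref{equiv} forces $\xi_{aa}=\xi_{a+1,a+1}$ on it. These two operators anticommute. Hence $\xi_{aa}^2=0$, and we apply \eqref{square}.
\end{proof}

For $n\le N$, the \emph{truncation} $\tau$ from rank $N$ to rank $n$ takes the sum of the weight spaces with $\mu_a=0$ for all $a>n$, as a module for the inner subgroup. It is exact, and $\tau\bF_N=\bF_n$ on $\HC_r$.

We will use the following standard facts about $\GL_q$, valid for all $\kk$ and $q$; see \cite{PW91,APW91,Don96,Don98}. (The quantization in the last two references differs from ours by a cocycle twist.)
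\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} Let $Q_0\subseteq P_0$ be obtained by splitting the first or last index off a block of size $k$. Then $R^i\Ind_{Q_0}^{P_0}$ preserves finite-dimensionality and vanishes for $i\ge k$. On modules inflated from the Levi subgroup, it is computed in the factor $\GL_q(k)$. Euler characters are given by Weyl's formula.
\item\label{E2} Let $Q_0\subseteq\GL_q(k)$ have type $(1,k-1)$. Let $\cO(b)$ be the character $b\epsilon_1$, and put $\Omega^j=\ext^j\langle e_2,\dots,e_k\rangle\otimes\cO(-j)$. Then $\RInd\cO(b)$ is $S^bE$ for $b\ge0$, is zero for $-k<b<0$, and is $\det^{-1}[1-k]$ for $b=-k$. Moreover,
\[
\RInd(\Omega^j\otimes\cO(1))=0\ \text{ for }j>0,\qquad\RInd(\Omega^j\otimes\cO(b))\in D^{\ge k-1}\ \text{ for }b<0 .
\]
As for $q=1$, these cases of Bott's formula follow from Kempf vanishing and the Koszul complex. The dual statements hold in type $(k-1,1)$, with $\cO(b)=-b\epsilon_k$.
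\item\label{E3} Let $M$ be a simple polynomial $\GL_q(k-1)$-module of degree $s$, and let $\tilde M$ be the simple $\GL_q(k)$-module of the same highest weight. Let $M_j$ be the part of $\tilde M$ where the extra coordinate equals $j$. Then $M_j$ is polynomial of degree $s-j$, and $M_0=M$.
\item\label{E4} For $N\ge r$, the weight $\omega=(0^{N-r},1^r)$ occurs in every simple submodule of $E^{\otimes r}$. It also occurs in the simple module of highest weight $\lambda\vdash r$ if $\lambda_a-\lambda_{a+1}\le1$ for all $a\ge1$.
\end{enumerate}

\section{Parabolic induction}

In this section we compare induction for $G_n$ with induction for $\GL_q(n)$. We consider four inclusions $Q\subseteq P$. In each, the odd generators of $P$ that are missing from $Q$ lie in one column or one row:
\[
\begin{array}{llll}
\text{(i)}&B_m\subseteq B_{m-1}:\ \ \eta_a=\xi_{am},\ a>m;\qquad&\text{(iii)}&C\subseteq G_n:\ \ \eta_a=\xi_{na},\ a<n;\\
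\text{(ii)}&B_1^\circ\subseteq G_n:\ \ \eta_a=\xi_{a1},\ \text{all }a;&\text{(iv)}&C^\circ\subseteq G_n:\ \ \eta_a=\xi_{na},\ \text{all }a.
\end{array}
\]
In case (ii) put $m=1$. Let $\bar E$ be the subquotient of the $Q_0$-module $E$ spanned by the $e_a$ for the listed $a$. For a $Q_0$-module $A$, set
\[
\Sigma^jA=\ext^j\bar E^*\otimes A\otimes\kk_{j\epsilon_m}\ \text{ in (i), (ii)},\qquad
\Sigma^jA=\kk_{-j\epsilon_n}\otimes A\otimes\ext^j\bar E\ \text{ in (iii), (iv)},
\]
with parity shifted by $j$. Let $\Theta^j$ be the right adjoint of $\Sigma^j$, given by tensoring with the duals. In cases (i) and (iii), we have $\Theta^jM\cong M\otimes\Omega^j$ whenever $M$ is inflated from the Levi subgroup of $Q_0$.

\begin{lem}\label{key}
For a $Q$-module $M$, the restriction of $\RInd_Q^PM$ to $P_0$ has a finite filtration with subquotients $\RInd_{Q_0}^{P_0}\Theta^jM$, $j\ge0$. In case \textup{(i)}, the natural map $\tau\RInd M\to\RInd\tau M$ respects the filtrations and induces the natural maps on the subquotients.
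\end{lem}

\begin{proof}
We treat columns; rows are handled in the same way. Let $A$ be a finite-dimensional $P_0$-module, and put $\hat A=U(P)\otimes_{U(P_0)}A$. Let $\hat A_j$ be the $Q$-submodule generated by all $\eta_{a_1}\dotsm\eta_{a_s}\otimes A$ with $s\le j$. Sorting column $m$ to the right shows that these submodules exhaust $\hat A$.

Move an element of $U(Q_0)$ past $\eta_{a_1}\dotsm\eta_{a_j}$ using \eqref{equiv}. If a resulting term has a factor $\xi_{cd}$ that is not an $\eta$, then after sorting it lies in $\hat A_{j-1}$. Moreover, \eqref{quad} gives $\eta_a^2\equiv0$ and $q\eta_a\eta_c+\eta_c\eta_a\equiv0$ for $a>c$, modulo $U(P_0)$. These are the relations of $\ext\bar E^*$. We obtain a surjection
\[
U(Q)\otimes_{U(Q_0)}\Sigma^jA\to\hat A_j/\hat A_{j-1}.
\]
By the monomial bases, the dimensions of the sources add up to $\dim\hat A$. So each of these maps is an isomorphism.

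Now let $I$ be an injective $Q$-module. Then $\Hom_{P_0}(A,\Ind_Q^PI)=\Hom_Q(\hat A,I)$ has a natural filtration with subquotients
\[
\Hom_{Q_0}(\Sigma^jA,I)=\Hom_{P_0}(A,\Ind_{Q_0}^{P_0}\Theta^jI).
\]
The steps of this filtration are exact functors of $A$, so they are represented by rational $P_0$-modules. Thus $\Ind_Q^PI$ is filtered by the $\Ind_{Q_0}^{P_0}\Theta^jI$. Each $\Theta^jI$ is injective, since $\Theta^j$ and restriction to $Q_0$ have exact left adjoints. Applying this to an injective resolution of $M$ proves the first assertion.

The second holds because the inclusion $\widehat{\tau A}\to\hat A$ respects the filtrations, and on subquotients it is induced by the inclusion of exterior powers.
\end{proof}

For a $B(m)$-module $W$ we call $m$ the \emph{rank} of $W$. For $n\ge m$ we put
\[
\nabla(W)=\nabla_n(W):=\RInd_{B_m}^{G_n}(W\boxtimes\kk),
\]
and we put $\nabla_n(W)=0$ for $n<m$. Write $H_n=\Ext^*_{G_n}(\kk,\kk)$. If $W$ is finite-dimensional of degree $r$ and $m\le n$, then Frobenius reciprocity, Lemma~\ref{level} and the K\"unneth formula give
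\begin{equation}\label{factor}
\Ext^*_{G_n}(V^{\otimes r},\nabla(W))\cong K(W)\otimes H_{n-m},\qquad K(W):=\Ext^*_{B(m)}(V_m^{\otimes r},W).
\end{equation}

\begin{lem}\label{triangle}
\begin{enumerate}
\item For $W$ finite-dimensional of rank $m$, there is a distinguished triangle
\[
\nabla(W\boxtimes V_1)\to V\otimes\nabla(W)\to\nabla(V_m\otimes W)\to{}.
\]
\item Let $\bar V^*$ be the quotient $C$-module of $V^*$ of weight $-\epsilon_n$. Then $V^*\cong\RInd_C^{G_n}\bar V^*$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{ses} and the tensor identity, (a) reduces to showing, for $m<n$, that the map
\[
W\boxtimes V_{n-m}\to\RInd_{B_{m+1}}^{B_m}(W\boxtimes V_1\boxtimes\kk)
\]
adjoint to the projection is an isomorphism. By Lemma~\ref{key} and \ref{E2}, the target is a module of the same dimension as the source. The map is injective, since every nonzero submodule of the source has a weight with $\mu_{m+1}=1$. The proof of (b) is the same.
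\end{proof}

A $B_m$-module is \emph{positive} if it is nonnegative and all its weights satisfy $\mu_1,\dots,\mu_m\ge1$.

\begin{prop}\label{trunc}
Let $M$ be a positive module of degree $r$ for $B_m\subseteq G_N$. Then $R^i\Ind_{B_m}^{G_N}M$ is nonnegative of degree $r$, and vanishes for $i>mN-\binom{m+1}2$. The truncation of $\RInd M$ to rank $n$ is $\RInd\tau M$ if $n\ge m$, and is zero if $n<m$.
\end{prop}

\begin{proof}
We begin with an even statement in type $(1,k-1)$. Let $M'$ be a polynomial $\GL_q(k-1)$-module and let $b\ge2-k$. We claim that $\RInd(M'\otimes\cO(b))$ has polynomial cohomology and, if $k\ge2$, that its formation commutes with truncation to rank $k-1$.

For $\cO(b)$ this follows from \ref{E2}. By the tensor identity, the same conclusions hold for $\tilde M\otimes\cO(b)$ when $\tilde M$ is a polynomial $\GL_q(k)$-module. If $M'$ is simple, then by \ref{E3} some such module is filtered by $M'\otimes\cO(b)$ and modules $M_j\otimes\cO(b+j)$, with $j>0$ and $M_j$ of smaller degree. The claim follows by induction on the degree of $M'$.

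Now consider $B_m\subseteq B_{m-1}$, and put $k=N-m+1$. On the last $k$ coordinates, each composition factor of $\Theta^jM$ has the form $M'\otimes\cO(a-j)$, with $M'$ polynomial, $a\ge1$ and $j\le k-1$. So the claim applies. By Lemma~\ref{key} and \ref{E1}, the complex $\RInd_{B_m}^{B_{m-1}}M$ has positive cohomology modules, lying in degrees $\le N-m$. If $m<N$, its formation commutes with truncation to rank $N-1$. Iterating proves everything except the case $n<m$.

In that case, the cohomology modules of $\RInd_{B_m}^{B_n}M$ are positive $B_n$-modules in $n$-levels $>0$. They are killed by $\tau$, and we apply the case already proved.
\end{proof}

Together with Lemma~\ref{strict}, this shows that for positive $W$ of degree $r$,
\begin{equation}\label{toolong}
\nabla(W)=0\quad\text{if the rank of $W$ exceeds }\ell(r).
\end{equation}

\begin{lem}\label{simples}
\begin{enumerate}
\item Let $L$ be a simple nonnegative $G_N$-module whose highest weight has $m$ nonzero parts. Then $L$ embeds in $H^0\nabla(W)$ for some positive $W$ of rank $m$.
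\item For $N\ge m$, there is a simple nonnegative $G_N$-module of highest weight $\sigma_m$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The highest weight space is a quotient $B_m$-module of $L$. On it, the $\xi_{aa}$ with $a>m$ square to zero and supercommute with all generators. They therefore kill any simple quotient, which thus has the form $W\boxtimes\kk$. Now use Frobenius reciprocity.

(b) It suffices to find a positive $W$ of rank $m$ and degree $r_m$ with $\nabla_m(W)\neq0$. Indeed, Proposition~\ref{trunc} then shows that $\nabla_N(W)\ne0$, and that the highest weights of its composition factors have at least $m$ parts. By Lemma~\ref{strict} they equal $\sigma_m$.

If $m\le p$, take $W=V_1^{\otimes m}\boxtimes\dots\boxtimes V_1^{\otimes2}\boxtimes V_1$. By Lemma~\ref{key} and Weyl's formula, the Euler character of $\nabla_m(W)$ is $(\dim W)\,x_1\dotsm x_m\prod_{a<b}(x_a+x_b)\neq0$.

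Suppose $m>p$. On $\det^p$, the right side of \eqref{quad} acts by $\delta_{ad}\delta_{cb}(v+v^{-1})[p]$. Hence $\det^p$ is a $G_m$-module with all $\xi_{ab}$ acting by zero. Let $L$ be a simple nonnegative $G_m$-module of highest weight $\sigma_{p-1}$. The entries of its weights are at most $p-1$. So $\det^p\otimes L^*$ has degree $pm-\binom p2=r_m$, and all entries of its weights are positive. Applying (a) to a composition factor gives the required $W$.
\end{proof}

\section{The cohomology ring}

In this section we compute $H_n$ and define $\Phi_n$. Write $\inn,\out\colon H_n\to H_{n-1}$ for restriction to the inner and outer copies of $G_{n-1}$. These two operations commute.

Let $\kappa_m$ be the exact functor taking a $G_n$-module to its $m$-level zero part, viewed as a module for the outer $G_{n-m}$. For $f\in\HC_r$ and $c\in H_n$, we have
\begin{equation}\label{kappa}
\kappa_m(\bF_n(f)\otimes c)=\bF_m(f)\otimes\out^m(c)\in\End_\kk(V_m^{\otimes r})\otimes H_{n-m}.
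\end{equation}
Indeed, by Lemma~\ref{level}, the restriction of $c$ to $B_m$ is represented by an extension whose terms $Z$ have level zero. For such $Z$, the level zero part of $V^{\otimes r}\otimes Z$ is $V_m^{\otimes r}\otimes Z$, and the outer subgroup acts only on $Z$.

\begin{prop}\label{ring}
We have $H_n=\kk[c_1,\dots,c_n]$, a polynomial ring in which $c_j$ has degree $j$ and parity $j$. The generators can be chosen so that, for all $k\le n$, both $\inn^{n-k}$ and $\out^{n-k}$ map $H_n$ onto $H_k$ with kernel $(c_{k+1},\dots,c_n)$.
\end{prop}

\begin{proof}
For $Q=B_1^\circ$ we have $\Theta^j\kk=\ext^jE\otimes\cO(-j)$, of parity $j$. By \ref{E2}, only $j=0$ and $j=n$ contribute in Lemma~\ref{key}. So the cone of the unit map $\kk\to\RInd_Q^{G_n}\kk$ is a trivial one-dimensional module of parity $n$ in degree $n-1$. Lemma~\ref{level} gives $\Ext_Q^*(\kk,\kk)=H_{n-1}$. We obtain a long exact sequence
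\[
\dotsb\to H_n^{i-n}\xrightarrow{\ c\ }H_n^i\xrightarrow{\ \out\ }H_{n-1}^i\xrightarrow{\ \partial\ }H_n^{i+1-n}\to\dotsb,
\]
where $c\in H_n^n$, and both $c$ and $\partial$ have parity $n$.

By induction on $n$ and $i$, the space $H_n^i$ has parity $i$. Hence $\partial=0$. The Ext algebra of a unit object is graded supercommutative, and here degree equals parity, so $H_n$ is commutative. Thus $c$ is a nonzerodivisor with $H_n/(c)=H_{n-1}$, and $H_n$ is polynomial by induction. The same argument with $Q=C^\circ$ shows that $\inn$ is surjective.

We next show that $\ker\inn=\ker\out$. Lemma~\ref{triangle}(a) gives $V=\nabla(V_1)$. Since $\xi_{11}^2=1$ in weight $1$, the space $K(V_1)$ lies in degree zero. So by \eqref{factor}, $\kappa_1$ is injective on $\Ext^*_{G_n}(V,V)$, and \eqref{kappa} gives $1_V\otimes c=0$. Inner restriction is monoidal, and $V$ has a trivial summand over the inner $G_{n-1}$. Hence $\inn(c)=0$, and the two kernels agree by dimension.

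By induction on $m$,
\[
\ker\out^m=\ker(\inn^{m-1}\circ\out)=\ker(\out\circ\inn^{m-1})=\ker\inn^m .
\]
It remains to take $c_n=c$ and to lift $c_1,\dots,c_{n-1}$ along $\inn$.
\end{proof}

We call generators as in Proposition~\ref{ring} \emph{admissible}. By the proof, any admissible choice in one rank extends to all ranks compatibly with $\inn$. We fix such a choice; our results hold for each of them. It gives surjections $\Lambda\to H_n$ with $c_j\mapsto0$ for $j>n$. For a partition $\pi$, put $c_\pi=c_{\pi_1}c_{\pi_2}\dotsm$. We use the conventions $c_0=1$, $\pi_1=0$ if $\pi$ is empty, and $\bF_m=0$ if $m<0$.

\begin{defin}
The \emph{derived incarnation superfunctor} is given on morphism spaces by
\[
\Phi_n^i\colon\Hom_{\Qcat(z)}(X,Y)\otimes\Lambda^i\to\Ext^i_{G_n}(V^X,V^Y),\qquad f\otimes c\mapsto\bF_n(f)\otimes c .
\]
\end{defin}

If $V^X$ and $V^Y$ have different degrees, both sides vanish. Otherwise the lengths of $X$ and $Y$ add up to an even number $2r$, and we say that $(X,Y)$ has \emph{$r$ strands}.

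\begin{lem}\label{reduce}
Up to isomorphism, $\Phi_n^i$ depends on $(X,Y)$ only through $r$. If it fails to be injective, or fails to be surjective, for some $r\ge1$, then it fails in the same way for all larger $r$.
\end{lem}

\begin{proof}
As in the proof of \cite[Th.~4.4]{Sav22}, use invertible crossings to move the $\downarrow$'s to the left, and then remove them by duality. This reduces $(X,Y)$ to $(\uparrow^r,\uparrow^r)$. These operations commute with every $\bF_m$, and with tensoring by $c$ on the right. For the second statement, $\uparrow$ is a retract of $\uparrow\downarrow\uparrow$ by the zigzag relation. So the map for $r$ strands is a retract of the map for $r+1$ strands.
\end{proof}

In proofs we will therefore take $X=Y=\,\uparrow^r$.

\begin{lem}\label{kernel}
We have $\ker\Phi_n^i\subseteq\bigoplus_{\pi\vdash i}\ker\bF_{n-\pi_1}\otimes c_\pi$.
\end{lem}

\begin{proof}
Let $\sum_\pi f_\pi\otimes c_\pi$ lie in the kernel. The classes $\out^m(c_\pi)$ with $\pi_1\le n-m$ are linearly independent, and the others vanish. So \eqref{kappa} gives $\bF_m(f_\pi)=0$ for $m=n-\pi_1$.
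\end{proof}

\section{The stable range}

In this section we find the exact range in which $\Phi_n^i$ is injective. We start in large rank $N$. If $F$ is a $G_N$-module of degree $r$, its weight space $F_\omega$, with $\omega=(0^{N-r},1^r)$, is a module for the inner $G_{N-r}$. It has only the weight zero, so its composition factors are trivial.

\begin{prop}\label{stable}
If $F$ is nonnegative of degree $r$, then
\[
\Ext^i_{G_N}(V^{\otimes r},F)\cong\Ext^i_{G_{N-r}}(\kk,F_\omega)\qquad\text{for }i<N-r .
\]
\end{prop}

\begin{proof}
We may assume $r\ge1$. By duality, Lemma~\ref{triangle}(b) and the tensor identity, the left side is $\Ext^i_C(V^{\otimes(r-1)},F\otimes\bar V^*)$. Let $F_j$ be the part of $F$ with $\mu_N=j$. Filtering $F\otimes\bar V^*$ by level gives subquotients $Y_j=F_j\otimes\bar V^*$ of level $j-1$, for $j\ge0$. By Lemma~\ref{level}, $Y_0$ contributes nothing.

On $Y_1$, the inner subgroup acts only on $F_1$, while $\xi_{NN}$ acts by $L^-_{NN}\otimes\xi_{NN}+\xi_{NN}\otimes L^+_{NN}$. Since $\xi_{NN}$ exchanges the even and odd lines of $\bar V^*$, we get $Y_1\cong F_1\boxtimes\kk[\xi]/(\xi^2)$. The second factor is the injective hull of the trivial $G_1$-module. By Lemma~\ref{level}, $Y_1$ contributes $\Ext^i_{G_{N-1}}(V^{\otimes(r-1)},F_1)$.

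For the remaining terms, work in even type $(N-1,1)$. We claim that
\[
\RInd(M\otimes\Omega^a\otimes\cO(-b))\in D^{\ge N-1-s}
\]
if $b\ge1$ and $M$ is a polynomial $\GL_q(N-1)$-module of degree $s$. We may assume that $M$ is simple. By \ref{E3}, our module is a quotient of $\tilde M\otimes\Omega^a\otimes\cO(-b)$, whose induction lies in $D^{\ge N-1}$ by \ref{E2}. The kernel is filtered by the $M_j\otimes\Omega^a\otimes\cO(-b-j)$ with $j>0$. Their inductions lie in $D^{\ge N-s}$, by induction on $s$. This proves the claim.

By the claim and Lemma~\ref{key}, $\RInd Y_j\in D^{\ge N-r+1}$ for $j\ge2$. So these terms do not affect degrees $i<N-r$, and the result follows by induction on $r$.
\end{proof}

Let $\mathcal P$ be the category of subquotients of finite direct sums of copies of $V_N^{\otimes r}$.

\begin{cor}\label{exact}
For $i<N-r$, the functor $\Ext^i_{G_N}(V^{\otimes r},-)$ is exact on $\mathcal P$, and $\Phi_N^i$ is bijective.
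\end{cor}

\begin{proof}
The inner $G_{N-r}$ acts trivially on $(V^{\otimes r})_\omega$. So for $F\in\mathcal P$, the Ext group has dimension $\dim F_\omega\cdot\dim\Lambda^i$. This is additive in $F$, which gives exactness. It also shows that the source and target of $\Phi_N^i$ both have dimension $2^rr!\dim\Lambda^i$.

On a tensor product of two basis vectors of different weights, a crossing acts as a signed flip plus terms that keep the order of the weights. By triangularity, $\HC_r$ acts faithfully on the $\omega$-weight space, so $\bF_k$ is injective for $k\ge r$. Hence $\Phi_N^i$ is injective by Lemma~\ref{kernel}.
\end{proof}

\begin{lem}\label{embed}
Let $N>r$. A simple nonnegative module $L$ of degree $r$ with $L_\omega\ne0$ is both a quotient and a submodule of $V^{\otimes r}$.
\end{lem}

\begin{proof}
Put $S=\Hom_{G_N}(V^{\otimes r},-)$. By Proposition~\ref{stable}, $SL\neq0$, so $L$ is a quotient of $V^{\otimes r}$. By Corollary~\ref{exact}, $V^{\otimes r}$ is projective in $\mathcal P$, with endomorphism algebra $\HC_r$. So $SL$ is a simple right $\HC_r$-module, and it determines $L$.

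The algebra $\HC_r$ is Frobenius, since its associated graded algebra for the length filtration is the smash product of a Clifford algebra and a nil-Coxeter algebra. Thus $SL$ is isomorphic to a right ideal $f\HC_r$, which equals $S(\im\bF_N(f))$ by projectivity. Let $L'$ be a simple submodule of $\im\bF_N(f)$. By \ref{E4}, $SL'\ne0$. Hence $SL'\cong SL$, and $L'\cong L$.
\end{proof}

\begin{theo}\label{sharp}
On $r$ strands, $\Phi_n^i$ is bijective if $i\le n-\ell(r)$, and is not injective otherwise.
\end{theo}

\begin{proof}
Put $e=n-\ell(r)$, and fix $N>n+r+1$. Suppose first that $e\ge0$. Let $Z$ be a bounded complex of $G_N$-modules whose cohomology is nonnegative of degree $r$. Truncation gives maps
\[
\tau^i(Z)\colon\Ext^i_{G_N}(V^{\otimes r},Z)\to\Ext^i_{G_n}(V^{\otimes r},\tau Z).
\]
Say that $Z$ has property $(S_j)$ if $\tau^i(Z)$ is bijective for $i<j$ and injective for $i=j$. This property is preserved by extensions and by the shift $[-1]$. So if it holds for all simple modules, it holds for all $Z\in D^{\ge0}$.

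Let $L$ be simple. Lemma~\ref{simples}(a) gives a triangle $L\to\nabla(W)\to Z\to{}$, with $Z\in D^{\ge0}$ and $W$ of rank $m\le\ell(r)$. By Proposition~\ref{trunc} and \eqref{factor}, $\tau^*(\nabla(W))$ is the map
\begin{equation}\label{leaf}
1\otimes\inn^{N-n}\colon K(W)\otimes H_{N-m}\to K(W)\otimes H_{n-m},
\end{equation}
which is bijective in degrees $\le e$. Suppose that $Z$ has $(S_{j-1})$, where $j\le e+1$. The five lemma shows that $\tau^i(L)$ is bijective for $i<j$, and that it is injective for $i=j$ if $j\le e$. Starting from the trivial property $(S_{-1})$, we conclude that:
\begin{itemize}
\item every $Z\in D^{\ge0}$ has $(S_e)$;
\item for simple $L$, the map $\tau^i(L)$ is bijective for all $i\le e$.
\end{itemize}
Let $i\le e$. Since $\Phi_n^i=\tau^i(V^{\otimes r})\circ\Phi_N^i$, the map $\Phi_n^i$ is injective. Summing over the composition factors $L$ of $V_N^{\otimes r}$ and using Corollary~\ref{exact}, we get
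\[
\dim\Ext^i_{G_n}(V^{\otimes r},V^{\otimes r})\le\sum_L\dim\Ext^i_{G_N}(V^{\otimes r},L)=\dim(\HC_r\otimes\Lambda^i).
\]
So $\Phi_n^i$ is bijective.

Now let $e$ be arbitrary and $i>e$. If $i>n$, then $1\otimes c_i$ lies in the kernel. Otherwise put $m=n-i+1$, so that $1\le m\le\ell(r)$. By Lemma~\ref{reduce} we may assume $r=r_m$, and then $i=e+1$. Let $L$ be a simple nonnegative $G_N$-module of highest weight $\sigma_m$. By \ref{E4}, $L_\omega\neq0$.

If $i=0$, then $\tau L=0$, since $\sigma_m$ is the highest weight and $L$ embeds in $H^0\nabla(W)$ with $W$ of rank $m>n$. So the nonzero composite $V^{\otimes r}\to L\to V^{\otimes r}$ of Lemma~\ref{embed} gives an element of $\ker\bF_n$.

If $i>0$, embed $L$ in $H^0\nabla(W)$ with $W$ of rank $m$. Then $K(W)$ is nonzero in degree zero, so \eqref{leaf} is not injective in degree $e+1$. Hence some simple module $L'$ fails $(S_{e+1})$, and this can only be because $\tau^{e+1}(L')$ is not injective. Then $L'_\omega\ne0$ by Proposition~\ref{stable}, so $L'\subseteq V^{\otimes r}$ by Lemma~\ref{embed}. By Corollary~\ref{exact}, $\tau^{e+1}(V^{\otimes r})$ is not injective, and so neither is $\Phi_n^i$.
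\end{proof}

\section{The vanishing theorem}

In this section we show that the induced complexes which make up tensor space have no higher cohomology, provided their rank is at most $p$.

\begin{lem}\label{amplitude}
Let $M$ be a positive $B_k$-module of degree $s$, where $k\le p$. Then $\RInd_{B_k}^{G_n}M\in D^{\le s-k}$.
\end{lem}

\begin{proof}
Suppose that $R^i\Ind M\neq0$, and that its highest weight has $h$ nonzero parts. Its truncation to rank $h$ is then nonzero. By Proposition~\ref{trunc}, $h\ge k$ and $i\le kh-\binom{k+1}2$. On the other hand, Lemma~\ref{strict} and $k\le p$ give
\[
s\ge\sum_{j=1}^h\min(j,p)\ge\sum_{j=1}^h\min(j,k)=kh-\binom k2 .
\]
Hence $i\le s-k$.
\end{proof}

Starting from the module $\kk$ of rank zero, apply $r$ operations, each of which is one of
\[
W\mapsto V_m\otimes W\qquad\text{and}\qquad W\mapsto W\boxtimes V_1,
\]
where $m$ is the current rank. Let $\cW_r$ be the resulting family, indexed by the sequences of operations. Its members are positive of degree $r$, and some are zero. By repeated use of Lemma~\ref{triangle}(a),
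\begin{equation}\label{built}
V^{\otimes r}\text{ is an iterated extension of the }\nabla(W),\quad W\in\cW_r .
\end{equation}

\begin{theo}\label{vanish}
If $W\in\cW_r$ has rank at most $p$, then $\nabla_n(W)$ is concentrated in degree zero for all $n$.
\end{theo}

\begin{proof}
We prove a stronger statement, in the style of Castelnuovo--Mumford regularity. Call a module $W$ of rank $m\le p$ \emph{regular} if
\[
\RInd_{B_{m+k}}^{G_n}(W\boxtimes M)\in D^{\le s-k}
\]
whenever $m+k\le\min(n,p)$ and $M$ is a positive module of degree $s$ for $B_k\subseteq G_{n-m}$. The module $\kk$ of rank zero is regular by Lemma~\ref{amplitude}.

Let $W$ be regular, and apply $\RInd$ to \eqref{ses}. The first term lies in $D^{\le s+1-k}$, since $V_{n-m}\otimes M$ is positive of degree $s+1$. The second lies in $D^{\le s-k}$ by the tensor identity. So the third lies in $D^{\le s-k}$, and $V_m\otimes W$ is regular.

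If $m<p$, then $W\boxtimes V_1$ is also regular. This is because $V_1\boxtimes M$ is a positive $B_{k+1}$-module of degree $s+1$, and $(s+1)-(k+1)=s-k$.

Thus every $W\in\cW_r$ of rank at most $p$ is regular. Take $k=0$ and $M=\kk$.
\end{proof}

For $W\in\cW_r$ and $N\ge r$, let $a(W)$ be the Euler characteristic of the complex of vector spaces $\nabla_N(W)_\omega$. It is independent of $N$ by Proposition~\ref{trunc} and Weyl symmetry. It is independent of $(\kk,q)$ by Lemma~\ref{key} and Weyl's formula.

\begin{cor}\label{pure}
If $W\in\cW_r$ has rank at most $p$, then $K(W)$ is concentrated in degree zero and has dimension $a(W)$.
\end{cor}

\begin{proof}
By Theorem~\ref{vanish}, $Z=\nabla_N(W)_\omega$ is a $G_{N-r}$-module of dimension $a(W)$. It has weight zero. So by \eqref{equiv} and \eqref{square}, $\xi_{ab}$ acts on it as $\delta_{ab}\xi$, for one operator $\xi$ of square zero. Thus $Z$ is a sum of $\alpha$ trivial modules and $\beta$ nonsplit two-dimensional modules. The extension class of the latter is a nonzero multiple of $c_1$, so its cohomology is $H_{N-r}/(c_1)$.

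Let $K(t)$ and $\Lambda(t)$ be the Hilbert series of $K(W)$ and $\Lambda$. Proposition~\ref{stable} and \eqref{factor} give
\[
K(t)\Lambda(t)\equiv(\alpha+\beta-\beta t)\Lambda(t)\pmod{t^{N-r}}.
\]
The coefficients of $K(t)$ are nonnegative, so $\beta=0$ once $N\ge r+2$. Letting $N$ grow gives $K(t)=a(W)$.
\end{proof}

\section{The derived incarnation superfunctor}

In this section we prove the main theorem. For a strict partition $\lambda$, let $h(\lambda)$ be its number of parts, and let $g_\lambda$ be the number of standard shifted tableaux of shape $\lambda$.

\begin{theo}\label{main}
Let $\kk$ be a field of characteristic other than two, let $q\in\kk^\times$, and let $n,i\in\N$. Suppose that $(X,Y)$ has $r$ strands, and put $\ell=\ell(r)$ as in \eqref{ell}.
\begin{enumerate}
\item The map $\Phi_n^i$ is injective if and only if $i\le n-\ell$.
\item The map $\Phi_n^i$ is surjective if and only if at least one of the following holds:
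\[
i\le n-\ell;\qquad n<p;\qquad\ell\le p;\qquad n=p\text{ and }i>0 .
\]
\item If $n\le p$ or $\ell\le p$, then $\ker\Phi_n^i=\bigoplus_{\pi\vdash i}\ker\bF_{n-\pi_1}\otimes c_\pi$, and
\[
\sum_{j\ge0}t^j\dim\Ext^j_{G_n}(V^X,V^Y)=\sum_{\substack{\lambda\vdash r\textup{ strict}\\h(\lambda)\le n}}\frac{2^{2r-h(\lambda)}g_\lambda^2}{(1-t)(1-t^2)\dotsm(1-t^{\,n-h(\lambda)})}.
\]
\end{enumerate}
In particular, $\Phi_n$ is full if and only if $n<p$.
\end{theo}

The necessity in (b) uses a deformation of $q$. Let $\OO$ be the localization of $\kk[v]$ at $(v-q)$, and let $\KK=\kk(v)$. For the parameter $v\in\KK$ we have $p=\infty$.

\begin{lem}\label{lift}
The $c_j$ lift to classes over $\OO$ that are admissible over $\KK$. If $\Phi_n^i$ is surjective over $\kk$ on $r$ strands, then each element of its kernel lifts to an element over $\OO$ that lies in the kernel over $\KK$.
\end{lem}

\begin{proof}
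Let $A$ be a $G_n$-module that is free of finite rank over $\OO$. By its coaction, $A$ embeds with free cokernel in a $\GL_v(n)$-lattice $T$ with a good filtration: one can take a sum of tensor products of symmetric powers of $E$, twisted by a power of $\det$. So $A$ embeds with free cokernel in the $G_n$-module $\Hom_{U^0}(U,T)$. Iterating gives a coresolution of $V^{\otimes r}$ by such modules, which is split over $\OO$.

Over $\GL_v(n)$, the module $V^{\otimes r}$ has a Weyl filtration. So it has no higher extensions with $T$, and $\Hom_{\GL_v(n)}(V^{\otimes r},T)$ is free and commutes with base change. We obtain a complex $\mathcal C$ of finite free $\OO$-modules which computes $\Ext^*_{G_n}(V^{\otimes r},V^{\otimes r})$ over $\OO$, $\kk$ and $\KK$. In particular, $H^i(\mathcal C)\otimes\kk$ embeds in $H^i(\mathcal C\otimes\kk)$.

For $r=0$, the dimensions over $\kk$ and $\KK$ agree by Proposition~\ref{ring}. So the cohomology ring over $\OO$ is free and reduces onto $H_n$. By Nakayama's lemma, inner restriction is surjective over $\OO$. Hence $c_j$ has a lift that vanishes on the inner $G_{j-1}$. These lifts generate, again by Nakayama's lemma, so they are admissible over $\KK$.

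If $\Phi_n^i$ is surjective over $\kk$, then $H^i(\mathcal C)\otimes\kk=H^i(\mathcal C\otimes\kk)$, and $\Phi_n^i$ is surjective over $\OO$. The last assertion now follows from right exactness of $-\otimes\kk$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (a), and surjectivity for $i\le n-\ell$, are Theorem~\ref{sharp}. Let $A_k$ be the sum of the $a(W)$ over all $W\in\cW_r$ of rank at most $k$. Suppose that $n\le p$ or $\ell\le p$. By \eqref{built}, \eqref{toolong}, \eqref{factor} and Corollary~\ref{pure},
\begin{equation}\label{upper}
\dim\Ext^i_{G_n}(V^{\otimes r},V^{\otimes r})\le\sum_{m=0}^n(A_m-A_{m-1})\dim H^i_{n-m}=\sum_{\pi\vdash i}A_{n-\pi_1}.
\end{equation}

Next we claim that
\begin{equation}\label{lower}
\rank\bF_k\ge A_k\qquad\text{if }k<p\text{ or }\ell\le p .
\end{equation}
Take $N>\max(r,k)$. Expand $V_N^{\otimes r}$ by the triangles of Lemma~\ref{triangle}(a), but stop expanding a term $V^{\otimes s}\otimes\nabla(W)$ as soon as $W$ has rank $k+1$. By Theorem~\ref{vanish} and \eqref{toolong}, all the terms that occur are modules. So the triangles are short exact sequences. We obtain a filtration of $V_N^{\otimes r}$ by submodules, whose subquotients include $\nabla(W)$ for every $W\in\cW_r$ of rank at most $k$.

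By Corollary~\ref{exact}, this induces a filtration of $\HC_r$ whose subquotients include the corresponding spaces $\Hom(V^{\otimes r},\nabla(W))$, of dimension $a(W)$. Truncation to rank $k$ is injective on each of these spaces, because a nonzero submodule of $\nabla(W)$ has nonzero image in $W\boxtimes\kk$. The rank of a filtered map is at least that of the associated graded map. This proves \eqref{lower}.

Now suppose that $n<p$, or $\ell\le p$, or $n=p$ and $i>0$. Then \eqref{lower} applies to $k=n-\pi_1$ for every $\pi\vdash i$. Lemma~\ref{kernel} and \eqref{upper} give
\[
\rank\Phi_n^i\ge\sum_{\pi\vdash i}\rank\bF_{n-\pi_1}\ge\sum_{\pi\vdash i}A_{n-\pi_1}\ge\dim\Ext^i_{G_n}(V^{\otimes r},V^{\otimes r}).
\]
So equality holds throughout. This proves sufficiency in (b). It also proves the formula for the kernel, and equality in \eqref{upper}, in these cases.

The only other case of (c) is $n=p$, $i=0$. There the formula for the kernel is a tautology. The endomorphisms of $V^{\otimes r}$ are the solutions of a linear system defined over $\OO$. So their dimension over $\kk$ is at least their dimension over $\KK$, which is $A_n$ by the case $p=\infty$. Hence equality holds in \eqref{upper} here too.

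The numbers $A_k$ do not depend on $(\kk,q)$, so we may compute them for $(\C,1)$, where $A_k=\rank\bF_k$. By Sergeev duality \cite[Ch.~3]{CW12}, $\HC_r$ is then a product of simple superalgebras of dimensions $2^{2r-h(\lambda)}g_\lambda^2$, indexed by the strict $\lambda\vdash r$, and $\bF_k$ kills exactly those with $h(\lambda)>k$. Substituting in \eqref{upper} completes the proof of (c).

Finally, suppose that none of the conditions in (b) holds. Put $j=\min(i,n-p)$ and $m=n-j$. Then $p\le m<\ell$, and $j=0$ only if $i=0$. By Lemma~\ref{reduce}, we may assume $r=r_{m+1}$. By (a), $\Phi_n^j$ is not injective, while $\bF_k$ is injective for $k>m$. So by Lemma~\ref{kernel}, $\ker\Phi_n^j$ contains an element $f\otimes c_j$ with $f\ne0$. Then
\[
f\otimes c_jc_1^{\,i-j}\in\ker\Phi_n^i .
\]
Since $m\ge p$, we have $r<\binom{m+2}2$. So over $\KK$ the map $\bF_m$ is injective, by (a). By Lemma~\ref{kernel}, the coefficient of $c_jc_1^{\,i-j}$ vanishes in every element of the kernel over $\KK$. Our element therefore does not lift, and Lemma~\ref{lift} shows that $\Phi_n^i$ is not surjective.
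\end{proof}

We end with a bound on the failure of fullness in the remaining ranks.

\begin{prop}\label{growth}
Fix $n>p$ and $r\ge1$. As $i\to\infty$, the dimension of $\Ext^i_{G_n}(V^X,V^Y)$ has order $i^{\,n-2}$, while $\dim\coker\Phi_n^i=O(i^{\,n-p-1})$.
\end{prop}

\begin{proof}
We first show that $K(W)$ is finite-dimensional for every $W\in\cW_r$. The polynomial $D(t)=\sum_jt^j\dim H^j(\nabla_N(W))_\omega$ is independent of $N\ge r$. Apply Proposition~\ref{stable} to each cohomology module and let $N$ grow. By \eqref{factor}, we get $K(t)\Lambda(t)\le D(t)\Lambda(t)$ coefficientwise. The ratio of consecutive partition numbers tends to $1$, so $\dim K(W)\le D(1)$.

For $k\ge1$, the dimension of $H_k^i$ has order $i^{\,k-1}$. So in \eqref{built}, the $W$ of rank at least $p$ contribute $O(i^{\,n-p-1})$ to $\Ext^i$. The others contribute at most
\[
b_i=\sum_{m<p}(A_m-A_{m-1})\dim H^i_{n-m}=\sum_{\pi\vdash i}A_{\min(n-\pi_1,\,p-1)} .
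\]
Since $\rank\bF_k$ is nondecreasing in $k$, Lemma~\ref{kernel} and \eqref{lower} give $\rank\Phi_n^i\ge b_i$. As $A_0=0$ and $A_1=2^{2r-1}$, the number $b_i$ has order $i^{\,n-2}$.
\end{proof}

\end{document}
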